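\documentclass[reqno, 10pt]{amsart}

\usepackage[top=4cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A Short Proof of the Optimal Rate Towards Hartree Dynamics]{A Short Proof of the Optimal Rate of Convergence Towards Hartree Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $N$ bosons in the mean-field regime, with a pair interaction that may be as singular as the Coulomb potential. Chen, Lee and Schlein proved that, for factorized initial data in $H^1$, the one-particle reduced density follows the Hartree dynamics up to an error of order $1/N$ in trace norm. We obtain their theorem, with explicit constants, from a single Gronwall inequality. The quantity we differentiate is a counting functional in the sense of Pickl, in which states with an odd number of excitations carry an additional weight $N$. The proof needs no auxiliary dynamics, no Fock space and no cutoff of the interaction.
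\end{abstract}

\maketitle

\section{Introduction}

The state of $N$ bosons in $\bR^3$ is a unit vector in $L^2_s (\bR^{3N})$, the space of permutation symmetric, square integrable functions of $x_1, \dots, x_N$. In the mean-field regime it evolves with the Hamiltonian
\begin{equation}\label{eq:ham}
H_N = \sum_{j=1}^N -\Delta_{x_j} + \frac{1}{N} \sum_{i<j} V(x_i - x_j) ,
\end{equation}
where $V$ is real and even. Suppose that all particles start in the same orbital $\ph$, so that the state at time $t$ is $\psi_{N,t} = e^{-iH_N t} \ph^{\otimes N}$. For large $N$, nearly all of them are then expected to occupy the orbital $\ph_t$ which solves the Hartree equation
\begin{equation}\label{eq:hartree}
i \partial_t \ph_t = -\Delta \ph_t + (V * |\ph_t|^2) \ph_t , \qquad \ph_0 = \ph .
\end{equation}
To quantify this, one compares the reduced densities
\[ \gamma^{(k)}_{N,t} = \tr_{k+1, \dots, N} |\psi_{N,t} \rangle \langle \psi_{N,t}| \]
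with the projections $|\ph_t \rangle \langle \ph_t|^{\otimes k}$ in trace norm.

Convergence as $N \to \infty$ is due to Spohn \cite{Sp} for bounded $V$, and to Erd\H{o}s and Yau \cite{EY} for the Coulomb potential. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ for Coulomb-type potentials, building on the coherent state method of Hepp \cite{He} and of Ginibre and Velo \cite{GV}. Pickl \cite{P} and Knowles and Pickl \cite{KP} reached the same rate by a much shorter argument, in which one counts the particles outside $\ph_t$. The optimal rate $1/N$ was proved by Erd\H{o}s and Schlein \cite{ErS} for a class of bounded potentials (see also \cite{PPS}), by Chen and Lee \cite{CL} for $V \in L^3 + L^\infty$, and by Chen, Lee and Schlein \cite{CLS} for Coulomb-type potentials. It was later extended to semi-relativistic particles in \cite{L}, and to $V \in L^2 + L^\infty$, with faster growth in time, in \cite{CLL}. Mitrouskas, Petrat and Pickl \cite{MPP} gave a proof within the $N$-particle space. Their result is stated for $\ph \in H^2$, and they indicate a modification which covers $\ph \in H^1$.

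For singular potentials, all these proofs of the rate $1/N$ compare the many-body evolution with a second one, of Bogoliubov type. The purpose of this note is to show that the comparison can be dropped. We give a direct proof of the following form of \cite[Theorem 1.1]{CLS}. We write $\| \cdot \|$ for $L^2$ norms and operator norms, and $\| f \|_{H^1}^2 = \| f \|^2 + \| \nabla f \|^2$.

\begin{thm}\label{thm:main}
Assume that, for some $D > 0$,
\begin{equation}\label{eq:Vcond}
V^2 \leq D (1 - \Delta)
\end{equation}
on $L^2(\bR^3)$. Let $\ph \in H^1 (\bR^3)$ with $\| \ph \| = 1$, and set $M = \sqrt{D} \, \| \ph \|_{H^1} + D/2$. Then, for all $N \geq 1$ and $t \in \bR$,
\begin{equation}\label{eq:main}
\tr \Big| \gamma^{(1)}_{N,t} - |\ph_t \rangle \langle \ph_t| \Big| \leq \frac{4 \, e^{52 M |t|}}{N} .
\end{equation}
\end{thm}

\begin{remark}\label{rem:k}
The proof also gives, for all $1 \leq k \leq N$,
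\[ \tr \Big| \gamma^{(k)}_{N,t} - |\ph_t \rangle \langle \ph_t|^{\otimes k} \Big| \leq \frac{6 k \, e^{52 M |t|}}{N} . \]
The few additional lines are in Section \ref{sec:k}.
\end{remark}

\begin{remark}\label{rem:wp}
The only facts we take from the literature concern the existence of the two evolutions in the theorem. By \eqref{eq:Vcond} and the Kato--Rellich theorem, $H_N$ is self-adjoint and bounded below, with form domain $H^1$. Hence $t \mapsto \psi_{N,t}$ belongs to $C(\bR; H^1) \cap C^1 (\bR; H^{-1})$. Under \eqref{eq:Vcond}, equation \eqref{eq:hartree} has a unique solution in $C(\bR; H^1) \cap C^1 (\bR; H^{-1})$, which conserves the $L^2$ norm and the energy
\[ \cE (\ph) = \| \nabla \ph \|^2 + \tfrac12 \langle \ph, (V * |\ph|^2) \ph \rangle ; \]
see, for example, the remarks after Theorem 1.1 in \cite{RS}.
\end{remark}

The idea of the proof is the following. Let $\cN$ be the number of excitations, that is, of particles orthogonal to $\ph_t$. A bound on the expectation of $\cN$ only gives the rate $N^{-1/2}$. The loss comes from the part of a one-particle observable which changes $\cN$ by one. This part connects even and odd values of $\cN$, so the missing factor $N^{-1/2}$ is gained if $\cN$ is odd with probability $O(1/N)$. We therefore consider
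\begin{equation}\label{eq:F}
F(t) = \big\langle \psi_{N,t} , \big[ (\cN + 1)^3 + N \, {\bf 1} (\cN \text{ is odd}) \big] \psi_{N,t} \big\rangle .
\end{equation}
The interaction changes $\cN$ by at most two. Steps of size two leave the large term in \eqref{eq:F} unchanged. Steps of size one change it by $N$, but their amplitude is only of order $(\cN+1)^{3/2} / \sqrt{N}$. The product $\sqrt{N} (\cN+1)^{3/2}$ is the geometric mean of the two terms in \eqref{eq:F}. For this reason $F$ satisfies a closed Gronwall inequality.

Most of the ingredients are known. Weighted counting functionals, and the algebra of projections used to handle them, come from \cite{P, KP}. Lemma \ref{lm:W} below is a version of the usual bounds on the linear, quadratic and cubic terms in the generator of the fluctuations (compare \cite{RS, LNS, MPP}). Parity was used to gain a factor $N^{-1/2}$ in \cite{RS}, for coherent states, and afterwards in \cite{L, MPP, CLL}. The closest work is \cite{MPP}, whose hypotheses on the initial data include what amounts to bounds on both terms of \eqref{eq:F}. There, moments of $\cN$ are propagated along the true dynamics and along an auxiliary one which conserves parity, and a norm approximation transfers the information on parity from the second to the first. What is new here is to put parity into the weight, and to observe that the resulting functional controls its own derivative along the true dynamics. This removes the auxiliary dynamics and the norm approximation, and with them the kinetic energy estimates for the excitations used in \cite{CLS, MPP}.

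In Section \ref{sec:red} we reduce Theorem \ref{thm:main} to a bound on $F$, stated as Proposition \ref{prop:main}. We prove this bound in Section \ref{sec:proof}, using one estimate (Section \ref{sec:W}) and one standard identity (Section \ref{sec:der}). Section \ref{sec:k} concerns Remark \ref{rem:k} and is not needed for the theorem.

\section{Reduction to a counting functional}
\label{sec:red}

Since the left side of \eqref{eq:main} is at most $2$, we may assume $N \geq 2$. We usually omit the time from the notation and write $\psi = \psi_{N,t}$. Scalar products are antilinear in the first argument, and indices on operators indicate the variables on which they act. Let
\[ p = |\ph_t \rangle \langle \ph_t| , \qquad q = 1 - p , \qquad \cN = \sum_{j=1}^N q_j . \]
The $q_j$ are commuting projections, so $\cN$ has eigenvalues $0, \dots, N$, and its spectral projections $P_n = {\bf 1}(\cN = n)$ are polynomials in $p_1, \dots, p_N$. The vectors $\psi^{(n)} = P_n \psi$ are symmetric and mutually orthogonal, and their sum is $\psi$. They belong to $H^1$, because $\ph_t \in H^1$ implies that each $p_j$ preserves $H^1$. By symmetry, and since $\sum_{i \neq j} q_i q_j = \cN (\cN - 1)$,
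\begin{equation}\label{eq:q}
\| q_1 \psi^{(n)} \|^2 = \frac{n}{N} \| \psi^{(n)} \|^2 , \qquad
\| q_1 q_2 \psi^{(n)} \|^2 = \frac{n(n-1)}{N(N-1)} \| \psi^{(n)} \|^2 \leq \frac{n^2}{N^2} \| \psi^{(n)} \|^2 .
\end{equation}

We also need a selection rule. Let $A$ act only on $x_1, \dots, x_k$. Let $R$ and $R'$ be products of the form $r_1 \cdots r_k$ with $r_j \in \{ p_j, q_j \}$, containing $a$ and $a'$ factors $q$, respectively. Then
\begin{equation}\label{eq:sel}
\langle \psi^{(m)} , R A R' \psi^{(n)} \rangle = 0 \qquad \text{unless } \ m - n = a - a' .
\end{equation}
Indeed, $R \psi^{(m)}$ and $A R' \psi^{(n)}$ lie in the eigenspaces of $q_{k+1} + \dots + q_N$ with eigenvalues $m-a$ and $n - a'$.

In this notation, the functional \eqref{eq:F} reads
\[ F = \sum_{n=0}^N b_n^2 , \qquad b_n = \sqrt{w_n} \, \| \psi^{(n)} \| , \qquad w_n = (n+1)^3 + N \, {\bf 1} (n \text{ is odd}) . \]
By the Cauchy--Schwarz inequality, $\sum_n b_n b_{n+1} \leq F$ and $\sum_n b_n b_{n+2} \leq F$. Both $w_n$ and $w_{n+1}$ are at least $(n+1)^3$, and one of them is at least $N$. Hence
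\begin{equation}\label{eq:ww}
w_n w_{n+1} \geq N (n+1)^3 .
\end{equation}

\begin{lem}\label{lm:trace}
For all $t \in \bR$, we have $\tr \big| \gamma^{(1)}_{N,t} - p \big| \leq 4 F(t) / N$.
\end{lem}

\begin{proof}
Let $J$ be a self-adjoint operator on $L^2 (\bR^3)$ with $\| J \| \leq 1$, and let $c = \langle \ph_t, J \ph_t \rangle$. Since $p (J - c) p = 0$ and $qp = 0$,
\begin{equation}\label{eq:split}
\tr J \big( \gamma^{(1)}_{N,t} - p \big) = \langle \psi, (J_1 - c) \psi \rangle = \langle q_1 \psi, (J_1 - c) q_1 \psi \rangle + 2 \re \langle \psi, q_1 J_1 p_1 \psi \rangle .
\end{equation}
The first term on the right is bounded in absolute value by $2 \| q_1 \psi \|^2 = 2 \langle \psi, \cN \psi \rangle / N \leq 2F/N$. For the second one, \eqref{eq:sel}, \eqref{eq:q} and \eqref{eq:ww} give
\begin{equation}\label{eq:off}
\begin{split}
| \langle \psi, q_1 J_1 p_1 \psi \rangle | &= \Big| \sum_n \langle q_1 \psi^{(n+1)} , J_1 p_1 \psi^{(n)} \rangle \Big| \\
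&\leq \sum_n \sqrt{\frac{n+1}{N}} \, \| \psi^{(n+1)} \| \, \| \psi^{(n)} \| \leq \frac{1}{N} \sum_n b_n b_{n+1} \leq \frac{F}{N} .
\end{split}
\end{equation}
It remains to choose $J = \operatorname{sgn} ( \gamma^{(1)}_{N,t} - p )$.
\end{proof}

Theorem \ref{thm:main} is thus a consequence of the following bound.

\begin{prop}\label{prop:main}
Under the assumptions of Theorem \ref{thm:main}, $F(t) \leq e^{52 M |t|}$ for all $t \in \bR$.
\end{prop}

\section{Proof of Proposition \ref{prop:main}}
\label{sec:proof}

Write $V_{ij} = V(x_i - x_j)$ and $U = V * |\ph_t|^2$, and let
\[ \cV = \frac{1}{N} \sum_{i<j} V_{ij} , \qquad \cU = \sum_{j=1}^N U_j , \qquad \cW = \cV - \cU . \]
By Lemma \ref{lm:der}, we have $\frac{d}{dt} \| \psi^{(m)} \|^2 = 2 \sum_n \im \langle \psi^{(m)}, \cW \psi^{(n)} \rangle$. The summand is antisymmetric in $m$ and $n$, so
\[ \frac{dF}{dt} = 2 \sum_{m > n} (w_m - w_n) \im \langle \psi^{(m)} , \cW \psi^{(n)} \rangle . \]
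According to Lemma \ref{lm:W}, only $m = n+1$ and $m = n+2$ contribute, and
\begin{equation}\label{eq:dF}
\begin{split}
\Big| \frac{dF}{dt} \Big| \leq \; & 6 M \sum_{n=0}^{N-1} | w_{n+1} - w_n | \, \frac{(n+1)^{3/2}}{\sqrt{N}} \, \| \psi^{(n+1)} \| \, \| \psi^{(n)} \| \\
& + 2 M \sum_{n=0}^{N-2} | w_{n+2} - w_n | \, (n+1) \, \| \psi^{(n+2)} \| \, \| \psi^{(n)} \| .
\end{split}
\end{equation}
In the first sum, $|w_{n+1} - w_n| \leq N + 3 (n+2)^2$ and $n + 2 \leq 3N/2$. With \eqref{eq:ww}, we find
\[ | w_{n+1} - w_n | \, \frac{(n+1)^{3/2}}{\sqrt{N}} \leq \sqrt{N (n+1)^3} + 3 \sqrt{\frac{n+2}{N}} \, (n+1)^{3/2} (n+2)^{3/2} \leq 5 \sqrt{w_n w_{n+1}} . \]
In the second sum, $n$ and $n+2$ have the same parity, so $|w_{n+2} - w_n| \leq 6 (n+3)^2$. Since $n + 3 \leq 3(n+1)$,
\[ | w_{n+2} - w_n | \, (n+1) \leq 6 \sqrt{3} \, (n+1)^{3/2} (n+3)^{3/2} \leq 11 \sqrt{w_n w_{n+2}} . \]
Inserting these two bounds in \eqref{eq:dF}, we arrive at
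\[ \Big| \frac{dF}{dt} \Big| \leq 30 M \sum_n b_n b_{n+1} + 22 M \sum_n b_n b_{n+2} \leq 52 M F . \]
At $t = 0$ we have $\psi = \psi^{(0)} = \ph^{\otimes N}$, and so $F(0) = w_0 = 1$. Gronwall's inequality finishes the proof. \qed

\section{Bounds on the transition amplitudes}
\label{sec:W}

The singularity of $V$ enters the estimates only through the following standard consequence of \eqref{eq:Vcond}.

\begin{lem}\label{lm:M}
For all $t \in \bR$, we have $\| U \|_\infty \leq M$ and $\| V_{12} \, p_1 \| \leq M$.
\end{lem}

\begin{proof}
Let $h_t = \| \ph_t \|_{H^1}$. By \eqref{eq:Vcond} and translation invariance, $V^2 * |\ph_t|^2 \leq D h_t^2$ pointwise. This gives $\| U \|_\infty \leq \sqrt{D} \, h_t$, by the Cauchy--Schwarz inequality. It also gives $\| V_{12} \, p_1 \| \leq \sqrt{D} \, h_t$, because $p_1 V_{12}^2 \, p_1 = (V^2 * |\ph_t|^2)(x_2) \, p_1$. The bound on $U$ shows that $| \cE (\ph_t) + 1 - h_t^2 | \leq \sqrt{D} \, h_t / 2$. Conservation of energy then yields $h_t^2 - h_0^2 \leq \sqrt{D} \, (h_t + h_0)/2$. Hence $h_t \leq h_0 + \sqrt{D}/2$, that is, $\sqrt{D} \, h_t \leq M$.
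\end{proof}

\begin{lem}\label{lm:W}
We have $\langle \psi^{(m)}, \cW \psi^{(n)} \rangle = 0$ if $m > n+2$. Moreover,
\begin{align}
| \langle \psi^{(n+2)} , \cW \psi^{(n)} \rangle | &\leq M (n+1) \, \| \psi^{(n+2)} \| \, \| \psi^{(n)} \| , \label{eq:W2} \\
| \langle \psi^{(n+1)} , \cW \psi^{(n)} \rangle | &\leq 3 M \, \frac{(n+1)^{3/2}}{\sqrt{N}} \, \| \psi^{(n+1)} \| \, \| \psi^{(n)} \| . \label{eq:W1}
\end{align}
\end{lem}

\begin{proof}
By symmetry of $\psi^{(m)}$ and $\psi^{(n)}$,
\[ \langle \psi^{(m)} , \cW \psi^{(n)} \rangle = \tfrac12 \langle \psi^{(m)} , W \psi^{(n)} \rangle , \qquad W = (N-1) V_{12} - N U_1 - N U_2 . \]
We insert $1 = (p_1 + q_1)(p_2 + q_2)$ on both sides of $W$ and expand. By \eqref{eq:sel}, a term survives only if it has exactly $m - n$ more factors $q$ on the left than on the right. For $m - n > 2$ there is no such term.

For $m = n+2$, the only such term is $q_1 q_2 W p_1 p_2 = (N-1) \, q_1 q_2 V_{12} \, p_1 p_2$. Lemma \ref{lm:M} and \eqref{eq:q} give
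\[ | \langle \psi^{(n+2)} , \cW \psi^{(n)} \rangle | \leq \frac{NM}{2} \, \| q_1 q_2 \psi^{(n+2)} \| \, \| \psi^{(n)} \| \leq \frac{M (n+2)}{2} \, \| \psi^{(n+2)} \| \, \| \psi^{(n)} \| , \]
which implies \eqref{eq:W2}.

For $m = n+1$, the terms are $q_1 p_2 W p_1 p_2$, $q_1 q_2 W p_1 q_2$, and the two obtained by exchanging the indices $1$ and $2$, which contribute the same amount. In the first two terms $U_2$ drops out, since $q_1 p_1 = 0$. Moreover $p_2 V_{12} \, p_2 = U_1 p_2$, so the mean field almost cancels the interaction in the first term:
\[ q_1 p_2 W p_1 p_2 = q_1 \big( (N-1) U_1 - N U_1 \big) p_1 p_2 = - q_1 U_1 p_1 p_2 . \]
Therefore
\[ \langle \psi^{(n+1)} , \cW \psi^{(n)} \rangle = - \langle q_1 \psi^{(n+1)} , U_1 p_1 p_2 \psi^{(n)} \rangle + \big\langle q_1 q_2 \psi^{(n+1)} , \big( (N-1) V_{12} - N U_1 \big) p_1 \, q_2 \psi^{(n)} \big\rangle . \]
By Lemma \ref{lm:M} and \eqref{eq:q}, the right side is bounded in absolute value by
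\[ \left( M \sqrt{\frac{n+1}{N}} + \frac{n+1}{N} \cdot 2NM \cdot \sqrt{\frac{n}{N}} \right) \| \psi^{(n+1)} \| \, \| \psi^{(n)} \| , \]
and \eqref{eq:W1} follows.
\end{proof}

\section{Evolution of the number of excitations}
\label{sec:der}

The next identity is the starting point of the counting method \cite{P, KP}. We include a proof to show that $H^1$ regularity is sufficient.

\begin{lem}\label{lm:der}
For $0 \leq m \leq N$, the function $t \mapsto \| \psi^{(m)} \|^2$ is continuously differentiable, and
\[ \frac{d}{dt} \| \psi^{(m)} \|^2 = 2 \im \langle \psi^{(m)} , \cW \psi \rangle . \]
\end{lem}

\begin{proof}
We factor out the free motion. With $T = - \sum_j \Delta_{x_j}$, let $\wt \psi = e^{itT} \psi$ and $\wt \ph = e^{-it\Delta} \ph_t$, and write $\wt A = e^{itT} A e^{-itT}$ for operators on $L^2 (\bR^{3N})$. By \eqref{eq:Vcond} and Remark \ref{rem:wp}, the vectors $\cV \psi$ and $U \ph_t$ depend continuously on $t$ in $L^2$. Hence $\wt \psi$ and $\wt \ph$ are continuously differentiable in $L^2$, with
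\[ i \partial_t \wt \psi = e^{itT} \cV \psi , \qquad i \partial_t \wt \ph = e^{-it\Delta} U \ph_t . \]
The operator $\wt p_j$ projects onto $\wt \ph$ in the variable $x_j$. It is therefore continuously differentiable in norm, and $i \partial_t \wt p_j = [ \wt U_j , \wt p_j ] = [ \wt \cU , \wt p_j ]$. Since $\wt P_m$ is a fixed polynomial in the $\wt p_j$, the Leibniz rule gives $i \partial_t \wt P_m = [ \wt \cU , \wt P_m ]$. Consequently,
\[ \frac{d}{dt} \| \psi^{(m)} \|^2 = \frac{d}{dt} \langle \wt \psi , \wt P_m \wt \psi \rangle = 2 \im \langle P_m \psi , \cV \psi \rangle - 2 \im \langle P_m \psi , \cU \psi \rangle . \qedhere \]
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Higher order reduced densities}
\label{sec:k}

Remark \ref{rem:k} follows from Proposition \ref{prop:main} and the following variant of Lemma \ref{lm:trace}.

\begin{lem}
For $1 \leq k \leq N$ and $t \in \bR$, we have $\tr \big| \gamma^{(k)}_{N,t} - p^{\otimes k} \big| \leq 6 k F(t) / N$.
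\end{lem}

\begin{proof}
Let $Q_0$, $Q_1$ and $Q_2$ be the spectral projections of $q_1 + \dots + q_k$ for the sets $\{0\}$, $\{1\}$ and $[2, \infty)$. They commute with $\cN$, and they satisfy $Q_1 \leq 1 - Q_0 \leq \sum_{j \leq k} q_j$ and $Q_2 \leq \sum_{i<j \leq k} q_i q_j$. By \eqref{eq:q},
\[ \| (1 - Q_0) \psi \|^2 \leq \frac{k F}{N} , \qquad \| Q_1 \psi^{(n)} \|^2 \leq \frac{k n}{N} \| \psi^{(n)} \|^2 , \qquad \| Q_2 \psi \|^2 \leq \frac{k^2 F}{N^2} . \]
Let $J$ be a self-adjoint operator acting on $x_1, \dots, x_k$, with $\| J \| \leq 1$. The argument in \eqref{eq:off} gives $| \langle \psi, Q_1 J Q_0 \psi \rangle | \leq \sqrt{k} \, F / N$. Decomposing as in \eqref{eq:split}, with $Q_0 = p_1 \cdots p_k$ in place of $p_1$, we obtain
\[ \begin{split}
\big| \tr J \big( \gamma^{(k)}_{N,t} - p^{\otimes k} \big) \big| &\leq 2 \| (1 - Q_0) \psi \|^2 + 2 | \langle \psi, Q_1 J Q_0 \psi \rangle | + 2 \| Q_2 \psi \| \\
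&\leq \frac{2 k F + 2 \sqrt{k} \, F + 2 k \sqrt{F}}{N} .
\end{split} \]
Since $F \geq 1$, the right side is at most $6kF/N$.
\end{proof}

\end{document}
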